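\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem{Q}[thm]{Question}
\numberwithin{equation}{section}

\newcommand{\op}{\operatorname}
\newcommand{\Ga}{\Gamma}
\newcommand{\ga}{\gamma}
\newcommand{\La}{\Lambda}
\newcommand{\ba}{\backslash}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathcal F}
\newcommand{\E}{\mathcal E}
\newcommand{\tE}{\widetilde{\mathcal E}_0}
\newcommand{\cL}{\mathcal L}
\newcommand{\cR}{\mathcal R}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fu}{\mathfrak u}
\newcommand{\e}{\varepsilon}
\newcommand{\inte}{\op{int}}
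\newcommand{\Ad}{\op{Ad}}
\newcommand{\SL}{\op{SL}}
\newcommand{\lead}{\rightsquigarrow}

\begin{document}
\pagestyle{plain}
\title{On denseness of non-maximal horospheres in higher rank homogeneous spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Ga$ be a Zariski dense discrete subgroup of a connected semisimple real algebraic group $G$, let $P=MAN$ be a minimal parabolic subgroup, and let $\E_0\subset\Ga\ba G$ be a $P^\circ$-minimal set. Landesberg and Oh proved that an $N$-orbit is dense in $\E_0$ exactly when it is based at a horospherical limit point. We characterize the dense orbits of every connected normal subgroup $U$ of $P$ contained in $N$, and hence of every horospherical subgroup, with no further assumption on $\Ga$. When $G$ is simple, either all $U$-orbits in $\E_0$ are closed or a generic one is dense. We also extend the criterion by horospherical limit points to all horospherical subgroups, under a recurrence condition which always holds for $N$ and which, in products of rank one groups, is necessary for a dense orbit to exist. An example in $\SL_3(\R)$ shows that no criterion of this second kind holds for all $\Ga$.
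\end{abstract}
\maketitle

\section{Introduction}

Let $G$ be a connected semisimple real algebraic group, with symmetric space $(X,d)$, $X=G/K$, and base point $o=K$. Fix a minimal parabolic subgroup $P=MAN$. Let $\fa^+\subset\fa=\log A$ be the Weyl chamber and $\Pi$ the set of simple roots determined by $N$, and write $a_v=\exp v$ for $v\in\fa$. A non-empty subset $\theta\subset\Pi$ determines
$$\fa_\theta=\bigcap_{\alpha\in\Pi-\theta}\ker\alpha,\qquad A_\theta=\exp\fa_\theta,\qquad P_\theta=L_\theta N_\theta .$$
Here $L_\theta$ is the centralizer of $A_\theta$, and $N_\theta$ is the unipotent radical of the parabolic subgroup $P_\theta=L_\theta N$. Up to conjugation, the groups $N_\theta$ are all the non-trivial horospherical subgroups of $G$. They are normal in $P$, and $N_\Pi=N$.

Throughout the paper, $\Ga<G$ is a Zariski dense discrete subgroup, with limit set $\La\subset\F=G/P$ and limit cone $\cL\subset\fa^+$. We put
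$$\E=\{[g]\in\Ga\ba G: g^+\in\La\},\qquad \Omega=\{[g]\in\Ga\ba G:g^+,g^-\in\La\},$$
where $g^+=gP$, $g^-=gw_0P$, and $w_0$ is the longest Weyl element. We fix a $P^\circ$-minimal subset $\E_0\subset\E$.

For lattices, the orbit closures of all horospherical subgroups were described by Dani \cite{Dani}. For general $\Ga$, the following theorem treats the maximal one. A point $gP\in\La$ is called \emph{horospherical} if $gNa_{v_j}o$ meets $\Ga o$ for some sequence $v_j\to\infty$ lying in a closed cone contained in $\inte\cL\cup\{0\}$.

\begin{thm}[Landesberg--Oh \cite{LO}]\label{LO}
For $[g]\in\E_0$, the point $gP$ is horospherical if and only if $[g]NM$ is dense in $\E$, if and only if $[g]N$ is dense in $\E_0$.
\end{thm}

Earlier cases are due to Dal'bo \cite{Dal}, Conze--Guivarc'h \cite{CG} and Maucourant--Schapira \cite{MS}. Our aim is to remove the maximality of $N$ from this theorem.

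\subsection*{Filling and horospherical limit points}
Let $U<N$ be a connected closed subgroup. For $g\in G$ and $R>0$, set
$$\Ga_R(g)=\{\ga\in\Ga: d(\ga o,gUo)\le R\}.$$
Let $\cL^\theta$ denote the interior of $\cL\cap\fa_\theta$ in $\fa_\theta$.

\begin{Def}\label{def}
Let $\xi=gP\in\La$.
\begin{enumerate}
\item For $U$ normal in $P$, we call $\xi$ \emph{$U$-filling} if, for some $R>0$, the set $\{\ga^{-1}\xi:\ga\in\Ga_R(g)\}$ is somewhere dense in $\La$.
\item We call $\xi$ \emph{$\theta$-horospherical} if, for some $v\in\cL^\theta$,
$$\liminf_{t\to+\infty}\tfrac1t\, d(\Ga o,\,gN_\theta a_{tv}o)=0 .$$
\end{enumerate}
\end{Def}

Neither notion depends on the choice of $g$. The $\Pi$-horospherical points are the horospherical points of Theorem \ref{LO} (Lemma \ref{reform}).

A sequence $a_j\in A_\theta$ is \emph{$\theta$-regular} if $\alpha(\log a_j)\to+\infty$ for all $\alpha\in\theta$. Let $G_\theta$ be the product of those simple factors of $G$ which have a root in $\theta$.

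\begin{Def}\label{rec}
We call $\Ga$ \emph{$\theta$-recurrent} if
\begin{enumerate}
\item[(a)] $\Ga G_\theta$ is dense in $G$, and
\item[(b)] for every $x\in\Omega$, there are $x_j\to x$ in $\Ga\ba G$ and a $\theta$-regular sequence $a_j$ such that $x_ja_j\to x$.
\end{enumerate}
\end{Def}

Condition (a) is empty when $G$ is simple. Every $\Ga$ is $\Pi$-recurrent. Examples with $\theta\ne\Pi$, including Schottky groups, are given in Section \ref{s:ex}.

\subsection*{Denseness of horospheres}
The following is our main theorem. Its case $U=N$ contains Theorem \ref{LO}.

\begin{thm}\label{main}
Let $\Ga<G$ be a Zariski dense discrete subgroup, and let $U<N$ be a connected closed subgroup which is normal in $P$. For $[g]\in\E_0$, the following are equivalent:
\begin{enumerate}
\item $gP$ is $U$-filling;
\item $[g]UM$ is dense in $\E$;
\item $[g]U$ is dense in $\E_0$.
\end{enumerate}
If $U=N_\theta$ and $\Ga$ is $\theta$-recurrent, then $\cL^\theta\neq\emptyset$ and these are also equivalent to:
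\begin{enumerate}
\item[(4)] $gP$ is $\theta$-horospherical.
\end{enumerate}
\end{thm}

In products, the recurrence hypothesis can be removed.

\begin{cor}\label{product}
Suppose that $N_\theta=N\cap G_\theta$. This holds for every $\theta$ if $G$ is a product of rank one groups. Then for $[g]\in\E_0$, the orbit $[g]N_\theta$ is dense in $\E_0$ if and only if $\Ga G_\theta$ is dense in $G$ and $gP$ is $\theta$-horospherical.
\end{cor}

\subsection*{Existence of dense horospheres}
Unlike $N$, a smaller horospherical subgroup may have no dense orbit. The first part of Theorem \ref{main} rests on an exact criterion for the existence of one. Let $\pi_1,\dots,\pi_r$ denote the adjoint representations of $G$ on the non-compact simple ideals of its Lie algebra $\fg$.

\begin{thm}\label{exist}
Let $U<N$ be a connected closed subgroup normalized by $AN$. The following are equivalent:
\begin{enumerate}
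\item some $U$-orbit is dense in $\E_0$;
\item the points with dense $U$-orbit form a residual subset of $\E_0$;
\item for each $1\le i\le r$, there are $[g]\in\E_0$ and $R>0$ such that $\pi_i(\Ga_R(g))$ is infinite.
\end{enumerate}
\end{thm}

\begin{cor}\label{dich}
Let $U$ be as in Theorem \ref{exist}, and suppose that each $\pi_i|_\Ga$ has finite kernel, as is the case when $G$ is simple. Then either $u\mapsto xu$ is a proper map on $U$ for every $x\in\E_0$, or $xU$ is dense in $\E_0$ for a residual set of $x$.

If $G=\SL_d(\R)$ or $\op{Sp}_{2d}(\R)$ and $\Ga$ contains a transvection, then the second alternative holds for every such $U\ne\{e\}$.
\end{cor}

So in a simple group a single non-closed orbit forces a dense one, even when $U$ is the center of $N$. The first alternative does occur. Let $\Ga<\SL_d(\R)$, $d\ge4$, be Anosov with respect to $P$, and let $U=N_{\{\alpha_1\}}$. The ratio of the second and third singular values is bounded on $\Ga_R(g)$, so this set is always finite.

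The closest earlier result that we know is due to Maucourant and Schapira \cite{MS}: for $G=\op{SO}^\circ(n,1)$, every non-trivial connected subgroup of $N$ has a dense orbit in $\E$. Their proof uses the transitivity of $M$ on the lines of $N$, which is not available in general.

\subsection*{Existence of non-dense horospheres}
One would like to drop $\theta$-recurrence from Theorem \ref{main}, perhaps after changing the definition of a $\theta$-horospherical point. This cannot be done.

\begin{thm}\label{counter}
Let $G=\SL_3(\R)$ and $\theta=\{\alpha_1\}$. There are a Zariski dense discrete subgroup $\Ga<G$, a $P^\circ$-minimal set $\E_0$, a point $[g]\in\E_0$ and $R>0$ such that:
\begin{enumerate}
\item a generic $N_\theta$-orbit is dense in $\E_0$;
\item for every $l\in L_\theta$, infinitely many points of $\Ga o$ lie within distance $R$ of the horosphere $gN_\theta l\,o$;
\item $[g]N_\theta$ is not dense in $\E_0$.
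\end{enumerate}
\end{thm}

By (2), the image of $g^{-1}\Ga o$ in $N_\theta\ba X$ is $R$-dense, as it is for any point with dense orbit. Hence no condition on this image which is insensitive to bounded errors can characterize denseness for all $\Ga$. We also show that $\theta$-recurrence is necessary for even one point which is conical along $A_\theta$ to have a dense $N_\theta$-orbit (Proposition \ref{nec}). We leave the following open.

\begin{Q}
Can the group $\Ga$ in Theorem \ref{counter} be finitely generated?
\end{Q}

\subsection*{On the proofs}
From Theorem \ref{LO}, whose proof uses the mixing theorem of Chow and Sarkar \cite{CS}, we take only one periodic point with dense $N$-orbit. Theorem \ref{exist} is proved by magnifying a small return of a $U$-orbit until it yields a new direction of invariance. This is a topological relative of the exponential drift of Benoist and Quint \cite{BQ}, and of the treatment of overlapping self-similar sets in \cite{FHOR}. Section \ref{s:rec} uses a form of Brin's transitivity group (cf.\ \cite{Wi,CS,KOW}). As $L_\theta/A_\theta$ need not be compact, it is a priori only a semigroup, as in \cite{MNT}. The covering argument of Section \ref{s:horo} is in the spirit of blenders \cite{BD}. Infinite ping-pong constructions in higher rank, as in Section \ref{s:counter}, also appear in \cite{DH}.

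\section{Preliminaries}

We write $|g|=d(o,go)$ for $g\in G$. Then $|gh|\le|g|+|h|$, $|g^{-1}|=|g|$ and $|a_v|=\|v\|$. Let $\mu:G\to\fa^+$ be the Cartan projection. It changes by a bounded amount under left and right multiplication by bounded elements. The parabolic subgroups opposite to $P$ and $P_\theta$ are $\check P=MA\check N$ and $\check P_\theta=L_\theta\check N_\theta$. We have $L_\theta=L_\theta^\circ M$ and $N=(N\cap L_\theta)N_\theta$, and $L_\theta o=L_\theta^\circ o$ is totally geodesic. For a $\theta$-regular sequence $a_j$,
$$a_j^{-1}ua_j\to e\quad(u\in N_\theta),\qquad a_j\check ua_j^{-1}\to e\quad(\check u\in\check N_\theta),$$
uniformly on compact sets. The product map identifies $\check N_\theta\times L_\theta\times N_\theta$ algebraically with a Zariski open subset of $G$.

\subsection*{Limit set and limit cone}
An element is loxodromic if it is conjugate to $ma_v$ with $m\in M$ and $v\in\inte\fa^+$; then $v$ is its Jordan projection. We use the following results of Benoist \cite{Ben}.
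\begin{itemize}
\item $\La$ is the unique $\Ga$-minimal subset of $\F$. In particular, it lies in the closure of every $\Ga$-orbit.
\item The pairs of attracting and repelling points of loxodromic elements of $\Ga$ are dense in $\La\times\La$.
\item $\cL$ is a convex cone with non-empty interior. It is the asymptotic cone of $\mu(\Ga)$, and the rays through Jordan projections of loxodromic elements of $\Ga$ are dense in it.
\end{itemize}
Every $\Ga$-orbit in a flag variety of $G$ is Zariski dense. Moreover:
\begin{equation}\label{zd}
\begin{minipage}{0.85\textwidth}
if an orbit lies in the image of $\La$, then each of its non-empty relatively open subsets is Zariski dense.
\end{minipage}
\end{equation}
Indeed, by minimality and compactness finitely many translates of such a subset cover the orbit, and flag varieties are irreducible.

\subsection*{$P^\circ$-minimal subsets}
We have $\E=\E_0M$. For $p\in P$, the set $\E_0p$ is $P^\circ$-minimal, so it is equal to $\E_0$ or disjoint from it. Let $\tE\subset G$ be the preimage of $\E_0$.

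Fix a loxodromic element $\ga_0=g_0m_0a_{v_0}g_0^{-1}\in\Ga$ with $v_0\in\inte\cL$. After multiplying $g_0$ on the right by an element of $M$, we have $x_0:=[g_0]\in\E_0\cap\Omega$. The points $\ga_0^jo$ show that $g_0P$ is horospherical. So Theorem \ref{LO} gives
\begin{equation}\label{x0}
x_0a_{v_0}\in x_0M\qquad\text{and}\qquad\overline{x_0N}=\E_0 .
\end{equation}

\begin{lem}[cf.\ \cite{GR}]\label{AN}
The group $AN$ acts minimally on $\E_0$.
\end{lem}
\begin{proof}
If $Y\subset\E_0$ is non-empty, closed and $AN$-invariant, then $YM^\circ=\E_0$. Hence $x_0m\in Y$ for some $m\in M^\circ$, and $Y\supset\overline{x_0N}m=\E_0$.
\end{proof}

\subsection*{Horospheres}
\begin{lem}\label{reform}
A point $gP\in\La$ is $\theta$-horospherical if and only if there are $v\in\cL^\theta$, $t_j\to+\infty$, $s_j\in L_\theta$ and $\ga_j\in\Ga$ such that
$$\ga_j\in gN_\theta a_{t_jv}s_jK\qquad\text{and}\qquad |s_j|/t_j\to0 .$$
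For $\theta=\Pi$, this says that $gP$ is horospherical.
\end{lem}
\begin{proof}
The condition is clearly sufficient. Conversely, the definition gives $\ga_j\in gN_\theta a_{t_jv}b_j$ with $|b_j|/t_j\to0$. Write $b_j=u_js_jk_j\in N_\theta L_\theta K$. The function $t\mapsto d(a_{tv}o,u_js_ja_{tv}o)$ is convex and tends to $|s_j|$ as $t\to+\infty$. It is therefore non-increasing, and $|s_j|\le|b_j|$. For $\theta=\Pi$ we may take $s_j\in A$, and the last claim follows by passing to convergent subsequences of directions.
\end{proof}

\section{Dense orbits and filling limit points}\label{s:exist}

In this section we prove Theorem \ref{exist} and the first part of Theorem \ref{main}. Let $U<N$ be a connected closed subgroup normalized by $AN$. Set
$$\cR=\overline{\{(x,xu):x\in\E_0,\ u\in U\}}\subset\E_0\times\E_0,$$
$$H=\{n\in N:(x,xn)\in\cR\text{ for all }x\in\E_0\}.$$
The relation $\cR$ is symmetric. It is invariant under $U\times U$ and under the diagonal action of $AN$.

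\begin{lem}\label{H}
The set $H$ is a connected closed subgroup which contains $U$ and is normalized by $AN$, and $\cR$ is invariant under $\{e\}\times H$. If $H=N$, then a residual set of points of $\E_0$ have dense $U$-orbit.
\end{lem}
\begin{proof}
For $h\in H$, $u\in U$ and $x\in\E_0$, we have $(xu,xuh)\in\cR$, and so $(x,xuh)\in\cR$. Taking closures gives the invariance under $\{e\}\times H$, and shows that $H$ is a semigroup. It contains inverses because $(xh^{-1},x)\in\cR$ and $\cR$ is symmetric. It is clearly closed and normalized by $AN$. It is connected because $a_{-tv_0}ha_{tv_0}\to e$ as $t\to+\infty$.

If $H=N$, then $\cR\supset x_0N\times x_0N$, so $\cR=\E_0\times\E_0$. Then $OU$ is open and dense for every non-empty open $O\subset\E_0$, and Baire's theorem applies.
\end{proof}

We first spread the returns of one orbit to a generic orbit.

\begin{lem}\label{return}
Suppose that $\pi_i(\Ga_R(g_1))$ is infinite for some $g_1\in\tE$ and $R>0$. Let $\Ga'=\Ga-\ker\pi_i$. Then $g\in\overline{\Ga'gU}$ for a residual set of $g\in\tE$.
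\end{lem}
\begin{proof}
Let $Y$ be the set of $g\in\tE$ such that $\Ga'OU\cap O\neq\emptyset$ for every neighborhood $O$ of $g$ in $\tE$. It is closed. It is left $\Ga$-invariant since $\Ga'$ is invariant under conjugation by $\Ga$, and right $AN$-invariant since $AN$ normalizes $U$.

Choose $\ga_j\in\Ga_R(g_1)$ with distinct images under $\pi_i$, and $h_j\in\ga_j^{-1}g_1U$ with $|h_j|\le R$. We may assume that $h_j$ converges. As $h_{j+1}\in\Ga'h_jU$, the limit lies in $Y$. By Lemma \ref{AN}, $Y=\tE$. Therefore, for each $k$ and a fixed metric on $G$, the open set of those $g\in\tE$ which are at distance less than $1/k$ from $\Ga'gU$ is dense in $\tE$. Now intersect over $k$.
\end{proof}

Next we show that generic returns can be detected in $N/H$. Identify $N/H$ with its Lie algebra $\mathfrak q$ by the exponential map. For $g=b\nu$ with $b\in\check P$ and $\nu\in N$, put $\phi(g)=\nu H\in\mathfrak q$. The big cell $\check PN$ is the non-vanishing locus of a polynomial on $G$, and $\phi$ is regular on it. So we may write
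$$\phi=\Phi/\Delta,$$
where $\Phi:G\to\mathfrak q$ and $\Delta:G\to\R$ are polynomial, $\Delta(e)=1$, and $\Delta$ has no zero on $\check PN$. For $\e\in G$, define
$$\Phi_\e:N\to\mathfrak q,\qquad\Phi_\e(n)=\Phi(n^{-1}\e n).$$
These are polynomial maps, of degree bounded independently of $\e$. Let
$$S=\{\e\in G:\Phi_\e=0\}.$$

\begin{lem}\label{S}
The set $S$ is a Zariski closed subgroup of $G$ normalized by $AN$, and $S\cap N=H$. If $H\ne N$, then there is an index $i$ such that a residual set of $g\in\tE$ satisfy
$$g^{-1}\ga g\notin S\quad\text{for all }\ga\in\Ga-\ker\pi_i .$$
\end{lem}
\begin{proof}
By definition, $S$ is Zariski closed and $S\cap N=H$. We have $n^{-1}\e n\in\check PN$ exactly when $\e^{-1}n\check P\subset N\check P$, and this holds for a dense open set of $n\in N$. For such $n$, we have $\phi(n^{-1}\e n)=0$ exactly when $\e^{-1}n\check P\subset nH\check P=Hn\check P$. Thus $\e\in S$ if and only if $\e^{-1}\eta\in H\eta$ for all $\eta$ in a dense open subset of $G/\check P$. This description shows that $S$ is a subgroup normalized by $AN$.

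Suppose that $H\neq N$. The closed normal subgroup $C=\bigcap_{g\in G}gSg^{-1}$ does not contain $N$. So there is a non-compact simple factor $G_i$ of $G$ which it does not contain. The connected group $[C,G_i]$ lies in the finite group $C\cap G_i$. Hence it is trivial, and $C\subset\ker\pi_i$.

For $\ga\in\Ga-\ker\pi_i$, the set $Z=\{g\in G:g^{-1}\ga g\in S\}$ is therefore a proper Zariski closed subset of $G$, and $ZAN=Z$. Suppose that $Z$ contains a non-empty open subset of $\tE$. By Lemma \ref{AN} and the compactness of $G/AN$, finitely many left translates of $Z$ cover $\tE$. This is impossible, as $\tE$ is Zariski dense and $G$ is irreducible. So $Z\cap\tE$ is nowhere dense in $\tE$. Since $\Ga$ is countable, the lemma follows.
\end{proof}

\begin{prop}\label{drift}
If condition (3) of Theorem \ref{exist} holds, then $H=N$.
\end{prop}
\begin{proof}
Suppose not. Take $i$ from Lemma \ref{S}, and take $g$ in the residual sets of both Lemmas \ref{return} and \ref{S}. There are $\ga_j\in\Ga-\ker\pi_i$ and $u_j\in U$ with
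$$\e_j:=g^{-1}\ga_jgu_j\to e .$$
Since $U\subset S$, we have $\e_j\notin S$. For $x=[g]$, we have $(x,x\e_j)=(x,xu_j)\in\cR$.

\smallskip\noindent\emph{Step 1: magnifying the returns.}
Fix a norm on the finite dimensional space of polynomial maps $N\to\mathfrak q$ of the relevant degree. The maps $\Phi_{\e_j}$ are non-zero and tend to $0$, and $\Ad(a_{tv_0})$ expands $\mathfrak q$. So for large $j$ there are $t_j\to+\infty$ such that $\Ad(a_j)\circ\Phi_{\e_j}$ has norm one, where $a_j=a_{t_jv_0}$. Along a subsequence, these maps converge to a polynomial map $\Psi\neq0$.

Write $n^{-1}\e_jn=b_j(n)\nu_j(n)\in\check PN$. Uniformly for $n$ in a compact set, we have $\Delta(n^{-1}\e_jn)\to1$ and $b_j(n)\to e$, and hence $a_jb_j(n)a_j^{-1}\to e$. Viewing $\Psi(n)$ as a point of $N/H\subset G/H$, we get
\begin{equation}\label{conv}
a_jn^{-1}\e_jna_j^{-1}H\to\Psi(n)\quad\text{in $G/H$, locally uniformly in $n$.}
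\end{equation}

\smallskip\noindent\emph{Step 2: the limit is central.}
Let $n,n'\in N$, and put $n_j=na_j^{-1}n'a_j$. Then $n_j\to n$ and
$$a_jn_j^{-1}\e_jn_ja_j^{-1}=n'^{-1}\,(a_jn^{-1}\e_jna_j^{-1})\,n' .$$
As $n'$ normalizes $H$, conjugation by $n'$ acts continuously on $G/H$. Applying \eqref{conv} to both sides gives $\Psi(n)=n'^{-1}\Psi(n)n'$. Thus $\Psi(n)$ is central in $N/H$.

\smallskip\noindent\emph{Step 3: a new element of $H$.}
The map $n\mapsto(gn)^-$ identifies $N$ with a Zariski open subset of $\F$, and $\Ga g_0^-$ is Zariski dense. So we can choose $n$ with $\Psi(n)\ne0$ and $(gn)^-\in\Ga g_0^-$. Then $xn=x_0b$ for some $b\in\check P$. By \eqref{x0}, a subsequence of
$$xna_j^{-1}=x_0a_j^{-1}(a_jba_j^{-1})$$
converges to a point $y\in x_0AM\cap\E_0$, and $\overline{yN}=\E_0$.

Write $\Psi(n)=zH$ with $z\in N-H$. The pairs $(xna_j^{-1},x\e_jna_j^{-1})$ belong to $\cR$. By \eqref{conv} and the invariance of $\cR$ under $\{e\}\times H$, we obtain $(y,yz)\in\cR$. Hence $(yn',yzn')\in\cR$ for all $n'\in N$. By Step 2 we have $n'z\in zn'H$, so $(yn',yn'z)\in\cR$. Since $yN$ is dense in $\E_0$, this gives $z\in H$, a contradiction.
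\end{proof}

\begin{proof}[Proof of Theorem \ref{exist}]
Proposition \ref{drift} and Lemma \ref{H} give $(3)\Rightarrow(2)$, and $(2)\Rightarrow(1)$ is clear. The implication $(1)\Rightarrow(3)$ follows from two observations.
\begin{enumerate}
\item[(i)] If $[g]UM$ is dense in $\E$, then $\Ga_1(g)^{-1}g^+$ is dense in $\La$. Indeed, each $k\in K$ with $k^+\in\La$ is a limit of elements $\ga_j^{-1}gu_jm_j$. Then $\ga_j\in\Ga_1(g)$ for large $j$, and $\ga_j^{-1}g^+\to k^+$.
\item[(ii)] If $\Ga_R(g)^{-1}g^+$ is dense in $\La$, then every $\pi_i(\Ga_R(g))$ is infinite. Indeed, $G$ acts on the Furstenberg boundary of its $i$-th factor through $\pi_i$, and the image of $\La$ there is Zariski dense, hence infinite.\qedhere
\end{enumerate}
\end{proof}

\begin{proof}[Proof of the equivalence of (1), (2) and (3) in Theorem \ref{main}]
The implication $(3)\Rightarrow(2)$ is clear, and $(2)\Rightarrow(1)$ is (i) above.

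Assume (1). By minimality, finitely many $\Ga$-translates of the closure of $\Ga_R(g)^{-1}g^+$ cover $\La$. So after increasing $R$, the set $\Ga_R(g)^{-1}g^+$ is dense in $\La$. By (ii) and Theorem \ref{exist}, some $[h]\in\E_0$ has a dense $U$-orbit. Choose $\ga_j\in\Ga_R(g)$ with $\ga_j^{-1}g^+\to h^+$, and $u_j\in U$ with $|\ga_j^{-1}gu_j|\le R$. A subsequence of $\ga_j^{-1}gu_j$ converges to $hp$ for some $p\in P$. As $p$ normalizes $U$,
$$\E_0\supset\overline{[g]U}\supset\overline{[h]U}\,p=\E_0p .$$
Therefore $\overline{[g]U}=\E_0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{dich}]
If $u\mapsto[g]u$ is not proper, then $\Ga_R(g)$ is infinite for some $R$. So is its image under each $\pi_i$, and Theorem \ref{exist} applies.

For the second claim, note that the center $Z$ of $N$ is one dimensional, so $Z\subset U$. Let $\tau=I+v\otimes f\in\Ga$ be a transvection. Choose a flag $\eta\in\La$ whose line is not in $\ker f$ and whose hyperplane does not contain $v$. Any accumulation point $gP\in\La$ of the sequence $\tau^k\eta$ has line $\R v$ and hyperplane $\ker f$. Hence $g^{-1}\tau g\in Z$. We may choose $[g]\in\E_0$, and this point has a non-compact stabilizer in $U$.
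\end{proof}

\section{Recurrence along walls}\label{s:rec}

Fix $\theta$, and write $U=N_\theta$, $\check U=\check N_\theta$ and $L=L_\theta$, with Lie algebras $\fu$, $\check\fu$ and $\fl$. Given a $\theta$-regular sequence $(a_j)$ and $x,y\in\Ga\ba G$, we say that $x\lead y$ \emph{along} $(a_j)$ if $x_ja_j\to y$ for some $x_j\to x$. We write $x\lead y$ if this holds along some $\theta$-regular sequence. By a diagonal argument, both relations are closed. Condition (b) of Definition \ref{rec} says that $x\lead x$ for all $x\in\Omega$. The goal of this section is the following.

\begin{prop}\label{sync}
If $\Ga$ is $\theta$-recurrent, then $x_0L^\circ\subset\E_0$, and there is a single $\theta$-regular sequence along which $z\lead x_0$ for all $z\in\E_0$.
\end{prop}

\begin{lem}\label{rel}
Suppose that $x\lead y$ along $(a_j)$.
\begin{enumerate}
\item For $l\in L$, $u\in U$ and $\check u\in\check U$, we have $xl\lead yl$ and $xu\lead y\check u$ along $(a_j)$.
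\item If $y\lead z$ along $(b_j)$, then $x\lead z$ along $(a_jb_j)$.
\item There are $u_j\in U$ with $yu_ja_j^{-1}\to x$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $x_j\to x$ and $x_ja_j=y\e_j$ with $\e_j\to e$. For (1), use the points $x_jl$ and $x_ju(a_j\check ua_j^{-1})$.

For (2), let $\delta_j\to e$ with $y\delta_jb_j\to z$. Write $\e_j^{-1}\delta_j=p_ju_j\in\check P_\theta U$ with $p_j,u_j\to e$. Then $x_j'=x_j(a_jp_ja_j^{-1})\to x$, and $x_j'a_jb_j=y\delta_jb_j(b_j^{-1}u_j^{-1}b_j)\to z$.

For (3), write $\e_j=u_jp_j\in U\check P_\theta$. Then $yu_ja_j^{-1}=x_j(a_jp_j^{-1}a_j^{-1})\to x$.
\end{proof}

\subsection*{The return semigroup}
Let $\ell:\check ULU\to L$ be the projection to the middle factor. For $x=[g]\in\Ga\ba G$, set
$$\Sigma_x=\{l\in L:xl\lead x\},\qquad T_x=\ell(g^{-1}\Ga g\cap\check ULU).$$
By Lemma \ref{rel}, $\Sigma_x$ is a closed, possibly empty, semigroup, and clearly $\Sigma_xA_\theta=\Sigma_x$. The set $T_x$ is Zariski dense in $L$.

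\begin{lem}\label{semi}
Let $x\in\Ga\ba G$.
\begin{enumerate}
\item $\Sigma_xT_x\Sigma_x\subset\Sigma_x$.
\item If $\Sigma_x$ is a group, then condition (b) holds.
\item If condition (b) holds and $x\in\Omega$, then $\{e\}\cup T_x\cup T_x^{-1}\subset\Sigma_x$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $\check utu\in g^{-1}\Ga g$ with $t\in T_x$, so that $x\check ut=xu^{-1}$. For $l_1,l_2\in\Sigma_x$, we have $xl_1\lead x\check u$, and hence
$$xl_1tl_2\lead xu^{-1}l_2=xl_2(l_2^{-1}u^{-1}l_2)\lead x .$$
This proves (1). Since $x\check u\in xt^{-1}U$, Lemma \ref{rel}(1) also gives
\begin{equation}\label{self}
x\check u\lead x\check u\quad\Longleftrightarrow\quad t^{-1}\in\Sigma_x .
\end{equation}
Let $Y$ be the union of the sets $x\check uL$ over all such $\check u$. It consists of all $[h]$ with $hP_\theta\in\Ga gP_\theta$ and $h\check P_\theta\in\Ga g\check P_\theta$. Recall that $G/L$ is an open subset of $G/P_\theta\times G/\check P_\theta$. As every orbit closure in $\F$ contains $\La$, we have $\Omega\subset\overline Y$. If $x\in\Omega$, then also $Y\subset\overline{\Omega L}$, because transverse pairs are dense in $\La\times\La$. The set $\{y:y\lead y\}$ is closed and $L$-invariant. So (2) and (3) follow from (1) and \eqref{self}.
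\end{proof}

\begin{lem}\label{open}
If $\Ga$ is $\theta$-recurrent, then $L^\circ\subset\Sigma_{x_0}$.
\end{lem}
\begin{proof}
Conjugating $\Ga$, we may assume that $x_0=[e]$. By Lemma \ref{semi}(3), $B=\Sigma_{x_0}\cap\Sigma_{x_0}^{-1}$ is a closed subgroup of $L$ containing $A_\theta$ and $T_{x_0}$. By Zariski density, its Lie algebra $\fb$ is an ideal of $\fl$. The connected center of $L^\circ$ is the product of $A_\theta$ and a compact torus. Hence $B^\circ$ is a product of $A_\theta$, a compact torus and some simple factors of $L^\circ$. In particular, the Zariski closure $B'$ of $B^\circ$ also has Lie algebra $\fb$.

Let $E\subset U$ and $\check E\subset\check U$ be the sets of $U$- and $\check U$-components of the elements of $\Ga\cap\check ULU$. If $\ga_i=\check u_it_iu_i$ for $i=1,2$, then
$$\ell(\ga_1\ga_2)=t_1\,\ell(u_1\check u_2)\,t_2$$
whenever the right side is defined. So $\ell(u\check u)$ belongs to $B$, and hence to $B^\circ$, for all $u\in E$ and $\check u\in\check E$ close to $e$. Such pairs are Zariski dense in $U\times\check U$, by \eqref{zd} applied to the orbits of $e\check P_\theta$ and $eP_\theta$. Therefore $\ell(u\check u)\in B'$ for all $(u,\check u)\in U\times\check U$ for which it is defined.

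Differentiating $\ell(u\check u)=\ell(u\check uu^{-1})$ in $\check u$ and then in $u$, we see that the $\fl$-component of $[\fu,\check\fu]$ lies in $\fb$. Thus $\check\fu+\fb+\fu$ is an ideal of $\fg$. It contains the Lie algebra $\fg_\theta$ of $G_\theta$, which is the ideal generated by $\fu$. So $B$ contains $(L\cap G_\theta)^\circ$, which has finite index in $L\cap G_\theta$.

Let $\pi:G\to G/G_\theta$ be the projection; it is onto on $L$. By the above, $\pi(B)$ is closed. It contains $\pi(T_{x_0})=\pi(\Ga\cap\check ULU)$. By Zariski density, every element of $\Ga$ is a product of two elements of $\Ga\cap\check ULU$. So $\pi(B)\supset\pi(\Ga)$, and (a) gives $\pi(B)=\pi(L)$. Hence $B$ has finite index in $L$, and contains $L^\circ$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{sync}]
The first claim follows from Lemmas \ref{open} and \ref{rel}(3).

Let $z_1,z_2,\ldots\in x_0N$ be dense in $\E_0$, and write $z_i=x_0n_iu_i$ with $n_i\in N\cap L$ and $u_i\in U$. For $a\in\exp(\inte\fa^+)$, the map $n\mapsto ana^{-1}n^{-1}$ sends $N\cap L$ onto itself. So we may write $n_i=r_is_ir_i^{-1}s_i^{-1}$ with $r_i,s_i\in L^\circ$.

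Fix $k$, and consider the list of the $4k$ elements $r_i^{\pm1},s_i^{\pm1}$, $i\le k$. For each entry $l$, Lemma \ref{open} provides a sequence along which $x_0l\lead x_0$. Let $(b_j)$ be the termwise product of these $4k$ sequences. As $A_\theta$ is abelian, Lemma \ref{rel} gives $x_0l\lead x_0$ along $(b_j)$ whenever $l$ is the product of all the entries, \emph{in any order}. Each $n_i$ with $i\le k$ is such a product, since the remaining entries can be made to cancel. Hence $z_i\lead x_0$ along $(b_j)$ for all $i\le k$.

Choose a term $a_k$ of $(b_j)$ so far out that $\alpha(\log a_k)\ge k$ for $\alpha\in\theta$, and that each $z_i$, $i\le k$, is within $1/k$ of a point which $a_k$ moves to within $1/k$ of $x_0$. Then every $z_i$ satisfies $z_i\lead x_0$ along $(a_k)$. So does every $z\in\E_0$, since the relation is closed.
\end{proof}

\section{Horospherical limit points}\label{s:horo}

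In this section we complete the proof of Theorem \ref{main}. We keep the notation of Section \ref{s:rec} and assume that $\Ga$ is $\theta$-recurrent. Conjugating $\Ga$, we may assume that $g_0=e$. Then $x_0=[e]$ and $\ga_0=m_0a_{v_0}$. Put $L(r)=\{l\in L:|l|\le r\}$. Let $V\subset\check U$, $V'\subset U$ and $W\subset L(1)$ be arbitrary compact neighborhoods of $e$ in $\check U$, $U$ and $L$.

The first lemma says that an error in the Levi component can be corrected at a cost which is linear in its size.

\begin{lem}\label{steer}
There is $w\in\fa_\theta$, with $\alpha(w)\ge\|\alpha\|$ for all $\alpha\in\theta$, which has the following property. For all $\check u\in V$ and $l\in L$, and every integer $k\ge|l|+1$, there is $\ga\in\Ga$ such that
$$\ga\check ul\in VWMa_{kw}U\qquad\text{and}\qquad\ga^{-1}\in V'\check P_\theta .$$
\end{lem}
\begin{proof}
Let $(a_j)$ be given by Proposition \ref{sync}, and let $s\in L^\circ$. Since $x_0s\lead x_0$ along $(a_j)$, there are $\ga_j=h_ja_j\e_j\in\Ga$ with $h_j\to s$ and $\e_j\to e$. For $\check u\in V$ and large $j$, we have $\e_j\check u\in\check u'l'U$ with $\check u'\in\check U$ bounded and $l'\in L$ tending to $e$. For $u\in V'$, we have $h_j^{-1}u\in u'\check P_\theta$ with $u'\in U$ bounded. Hence, uniformly in $\check u\in V$ and $u\in V'$,
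$$\ga_j\check ua_j^{-1}U\to sU\ \text{ in }G/U,\qquad\ga_j^{-1}u\check P_\theta\to e\check P_\theta\ \text{ in }G/\check P_\theta .$$

Let $D=L^\circ\cap L(2)$. Choose a symmetric open neighborhood $W_1$ of $e$ in $L$ with $W_1W_1\subset W$, and a finite set $D_0\subset D$ with $D\subset W_1D_0$. Apply the above to the elements of $D_0$, with one large value of $j$, and put $w=\log a_j$. For every $s\in D$, we obtain $\ga_s\in\Ga$ with
\begin{equation}\label{step}
\ga_sV\subset VWsa_wU,\qquad\ga_s^{-1}V'\subset V'\check P_\theta .
\end{equation}

If $|l|>2$, choose $s\in D$ such that $s^{-1}o$ is the point of the segment $[o,lo]$ at distance $2$ from $o$. Then $|sl|=|l|-2$, and so $Wsl\subset L(|l|-1)$. If $|l|\le2$, choose $s\in D$ with $sl\in M$. Then $Wsl\subset WM\subset L(1)$. In both cases $\ga_s\check ul\in V(Wsl)a_wU$. Since $a_w$ is central in $L$, we may repeat this step, and $k$ steps give the required element.
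\end{proof}

\begin{cor}\label{nonempty}
We have $\cL^\theta\ne\emptyset$.
\end{cor}
\begin{proof}
Let $w'\in\fa_\theta$ with $\|w'\|\le1/2$, so that $w+w'\in\fa^+$. For $k\ge2$, apply Lemma \ref{steer} with $\check u=e$ and $l=a_{-kw'}$. We get an element of $\Ga\cap VWMa_{k(w+w')}V'^{-1}$. Its Cartan projection is at bounded distance from $k(w+w')$. Hence $w+w'\in\cL$, and $w\in\cL^\theta$.
\end{proof}

The second lemma moves in a prescribed direction with a small relative error.

\begin{lem}\label{move}
For $v\in\cL^\theta$ and $\delta>0$, there are $T>0$ and $\ga\in\Ga$ with
$$\ga V\subset V\,L(\delta T)\,a_{Tv}U .$$
\end{lem}
\begin{proof}
Choose a loxodromic element $\ga_1=hma_\lambda h^{-1}\in\Ga$ and $\tau>0$ with $\|\lambda-\tau v\|\le\delta\tau/2$. After conjugating $\ga_1$ in $\Ga$, we have $h^{-1}\in\check UP_\theta$. As $\ga_0^qV\ga_0^{-q}$ shrinks to $e$, there is $q$ such that $h^{-1}\ga_0^qV\subset V_1D_1U$ for some compact sets $V_1\subset\check U$ and $D_1\subset L$.

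Since $eP\in\La$, there is $f\in\Ga$ with $fh\in(\inte V)P_\theta$. So $fhV_2\subset VD_2U$ for some neighborhood $V_2$ of $e$ in $\check U$ and some compact $D_2\subset L$. For large $k$, conjugation by $(ma_\lambda)^k$ maps $V_1$ into $V_2$. Hence
$$f\ga_1^k\ga_0^qV\subset VD_2m^ka_{k\lambda}D_1U=V\big(D_2m^ka_{k(\lambda-\tau v)}D_1\big)a_{k\tau v}U .$$
Take $T=k\tau$ with $k$ large.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{main}]
Assume (2). For every $a\in A$, the set $[g]UaM=[g]UMa$ is dense in $\E$, and $\E$ contains a point $[k]$ with $k\in K$. Hence $d(\Ga o,gUao)=0$. Together with Corollary \ref{nonempty}, this gives (4).

Now assume (4), and put $Y=\overline{[g]U}$. We claim that
\begin{equation}\label{hit}
Y\cap x_0Ma\neq\emptyset\qquad\text{for every }a\in A_\theta .
\end{equation}
As $V$ and $W$ are arbitrarily small and $M$ is compact, it suffices to show that $\Ga gU$ meets $VWMa$.

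By Lemma \ref{reform}, $\Ga gU$ contains elements $k_js_j^{-1}a_{-t_jv}$ with $k_j\in K$, $v\in\cL^\theta$, $t_j\to+\infty$ and $|s_j|/t_j\to0$. We may assume that $k_j\to k$. Choose $f\in\Ga$ with $fk\in(\inte V)P_\theta$. Multiplying by $f$, we see that for large $j$,
$$\Ga gU\ \text{ meets }\ V L(\rho_j)\,a_{-t_jv},\qquad\text{where }\rho_j/t_j\to0 .$$

Let $w$ be given by Lemma \ref{steer}. Choose $c>0$ so small that $v'=v-cw\in\cL^\theta$. Apply Lemma \ref{move} to $v'$ and $\delta=c/2$, obtaining $\ga$ and $T$. Put $q_j=\lfloor t_j/T\rfloor$ and $r_j=\lfloor ct_j\rfloor$. The vectors $q_jTv'-t_jv+r_jw$ are bounded. So multiplying by $\ga^{q_j}$ shows that $\Ga gU$ contains an element
$$\check u_j\,l_j\,a_{-r_jw}\,a,\qquad\check u_j\in V,\quad l_j\in L,\quad|l_j|\le\tfrac c2t_j+\rho_j+O(1).$$
For large $j$ we have $r_j\ge|l_j|+1$. Lemma \ref{steer}, applied with the integer $r_j$, now shows that $\Ga gU$ meets $VWMa$. This proves \eqref{hit}.

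Let $(a_j)$ be given by Proposition \ref{sync}. By \eqref{hit}, there are $m_j\in M$ with $x_0m_ja_j^{-1}\in Y$. Then $x_0Ua_j^{-1}m_j\subset Y$. Let $m$ be an accumulation point of $(m_j)$. Lemma \ref{rel}(3) gives $\E_0m\subset Y\subset\E_0$, and therefore $Y=\E_0$.
\end{proof}

\section{Products, conical points and examples}\label{s:ex}

We first check that every $\Ga$ is $\Pi$-recurrent. Condition (a) holds because a Zariski dense subgroup of the compact group $G/G_\Pi$ is dense. The points $x$ with $xa_v\in xM$ for some $v\in\inte\fa^+$ are dense in $\Omega$. They satisfy $x\lead x$ since $M$ is compact, and (b) follows.

\begin{lem}\label{aneed}
If some orbit $[g]N_\theta$ is dense in $\E_0$, then condition (a) holds.
\end{lem}
\begin{proof}
The closed subgroup $\overline{\Ga G_\theta}$ contains $\overline{\Ga gN_\theta}\,g^{-1}\supset gP^\circ g^{-1}$. Its Lie algebra is an ideal by Zariski density, and contains a parabolic subalgebra. So it equals $\fg$.
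\end{proof}

\subsection*{Products}
Corollary \ref{product} follows from Theorem \ref{main}, Lemma \ref{aneed} and the next proposition.

\begin{prop}
If $N_\theta=N\cap G_\theta$, then condition (a) implies condition (b).
\end{prop}
\begin{proof}
Let $\pi:G\to G/G_\theta$ be the projection, and let $G'$ be the product of the simple factors not in $G_\theta$, with Lie algebra $\fg'$. By assumption, $\Pi-\theta$ is the set of simple roots of $G'$.

We first note that $\Ga\cap\pi^{-1}(O)$ is Zariski dense for every non-empty open set $O$. Indeed, as $O$ runs over the neighborhoods of $e$, the Zariski closures of these sets have a smallest member, and it is a subgroup. Each of these sets generates $\Ga$, because $\pi(\Ga)$ is dense in a connected group. So this subgroup is $G$. Translating by $\Ga$ gives the claim for all $O$.

Let $\vartheta\subset\Pi$ be a maximal subset for which there is a sequence $\ga_j\in\Ga$ with $\pi(\ga_j)$ bounded and $\alpha(\mu(\ga_j))\to\infty$ for all $\alpha\in\vartheta$. Then $\vartheta\subset\theta$, so $A_\vartheta\subset G_\theta$. Also $\vartheta\ne\emptyset$, by discreteness and the previous paragraph. For the rest of the proof, the notation of Section \ref{s:rec} refers to $\vartheta$.

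By maximality, $\alpha(\mu(\ga_j))$ is bounded for $\alpha\notin\vartheta$. So along a subsequence, $\ga_j=h_ja_jh_j'^{-1}$ with $a_j$ $\vartheta$-regular, $h_j\to h$ and $h_j'\to h'$. Thus $[h]\lead[h']$. Replacing $h$ by a $\Ga$-translate, we may write $h'^{-1}h=\check ulu\in\check ULU$. Put $g=h'\check u$ and $x=[g]$. Then $l\in\Sigma_x$ by Lemma \ref{rel}(1). By the second paragraph of this proof, $\pi(T_x)$ is dense. So $\pi(\Sigma_x)$ is dense by Lemma \ref{semi}(1).

Let $L=L^1\times A_\vartheta$ be the Langlands decomposition, and put $\Sigma^1=\Sigma_x\cap L^1$, so that $\Sigma_x=\Sigma^1A_\vartheta$. We claim that $\pi$ is proper on $\Sigma^1$. Otherwise there are $s_k\to\infty$ in $\Sigma^1$ with $\pi(s_k)$ bounded. By the Cartan decomposition of $L^1$, we have $s_k\in(K\cap L)a_{v_k}(K\cap L)$ with $\alpha(v_k)\ge0$ for all $\alpha\in\Pi-\vartheta$. Along a subsequence, $\beta(v_k)\to\infty$ for some $\beta\in\Pi-\vartheta$. Since $xs_k\lead x$, there are elements
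$$\ga_k'=g\,\e_ks_kb_k\e_k'\,g^{-1}\in\Ga$$
with $\e_k,\e_k'\to e$, $b_k\in A_\vartheta$, and $\alpha(v_k+\log b_k)\ge k$ for $\alpha\in\vartheta$. Then $\pi(\ga_k')$ is bounded and $\mu(\ga_k')=v_k+\log b_k+O(1)$. This contradicts the maximality of $\vartheta$, and the claim follows.

Consequently $\pi(\Sigma^1)=G/G_\theta$. The set $C=\Sigma^1\cap G_\theta$ is a non-empty compact semigroup, and hence a group. For $s\in\Sigma^1$, choose $s'\in\Sigma^1$ with $ss'\in C$. Then $s^{-1}=s'(ss')^{-1}\in\Sigma^1$. Thus $\Sigma_x$ is a group. By Lemma \ref{semi}(2), it remains to show that $\vartheta=\theta$.

The group $\Sigma_x$ contains $T_x$, so it is Zariski dense in $L$. Its Lie algebra is an ideal of $\fl=(\fl\cap\fg_\theta)\oplus\fg'$ which projects onto $\fg'$, and so it contains $[\fg',\fg']=\fg'$. Hence $\Sigma_x=CG'A_\vartheta$, and this group preserves an inner product on $\fl\cap\fg_\theta$. By Zariski density so does $L$, and in particular $A$. Therefore $\fl\cap\fg_\theta$ contains no root space, which means that $\vartheta=\theta$.
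\end{proof}

\subsection*{Conical points}
\begin{prop}\label{nec}
Let $x\in\E_0$, and suppose that $xa_j$ converges for some $\theta$-regular sequence $a_j$. If $xN_\theta$ is dense in $\E_0$, then $\Ga$ is $\theta$-recurrent.
\end{prop}
\begin{proof}
Condition (a) is Lemma \ref{aneed}. Let $y\in\E_0$ be the limit of $xa_j$. By Lemma \ref{rel}(1), $z\lead y$ for all $z\in\overline{xN_\theta}=\E_0$. So $\Sigma_y$ contains $A(N\cap L_\theta)$. The Iwasawa decomposition of $L_\theta$ gives $\Sigma_y=(\Sigma_y\cap K)A(N\cap L_\theta)$. The compact semigroup $\Sigma_y\cap K$ is a group, so $\Sigma_y$ is closed under inversion. Lemma \ref{semi}(2) gives (b).
\end{proof}

\begin{ex}
Let $G=\SL_4(\R)$ and $\theta=\{\alpha_2\}$. Suppose that $\Ga$ contains the block diagonal matrix $\op{diag}(cR_\varphi,c^{-1}R_\psi)$, where $c>1$ and $R_\varphi$, $R_\psi$ are rotations with $\varphi,\psi,\pi$ linearly independent over $\mathbb Q$. The powers of this matrix show that $\Sigma_{[e]}$ contains $C=\op{SO}(2)\times\op{SO}(2)$. Every $s\in L_\theta^\circ$ satisfies $s^{-1}\in A_\theta CsC$, and $L_\theta^\circ$ has index two in $L_\theta$. So $\Sigma_{[e]}$ is a group, and $\Ga$ is $\theta$-recurrent. Such a matrix is proximal on the Grassmannian of planes. Ping-pong there produces Zariski dense Schottky groups of this kind.
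\end{ex}

\section{A non-dense horosphere}\label{s:counter}

We now prove Theorem \ref{counter}. Let $G=\SL_3(\R)$, let $P$ be the upper triangular subgroup, and let $\theta=\{\alpha_1\}$, $U=N_\theta$ and $L=L_\theta$. An element of $\F$ is a point of $\mathbb P^2$ together with a line through it. Two subsets of $\F$ are called transverse if each flag of one is transverse to each flag of the other.

We use the affine chart $(x,y)=[1:x:y]$. Let $\F_0$ be the circle of flags with point $(0,0)$. The group $U$ fixes $\F_0$ pointwise, and $L$ acts on it as the full projective group. For $s\in\R$, let $J(s)$ be the set of flags with point $(0,s)$ whose line has slope in $[-1,1]$. These sets are pairwise transverse, and $J(s)=\tau_sJ(0)$, where $\tau_s\in G$ is a vertical translation. Let $\xi=eP$ and $\xi'$ be the flags in $J(0)$ with slopes $0$ and $1$, and put $E=\{\xi,\xi'\}$.

\subsection*{The generators}
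Let $(l_n)_{n\ge1}$ be a dense sequence in $L$. Any two points of $\F_0$ can be moved by an element of $L$ into the interior of the arc $J(0)$. By compactness of $\F_0\times\F_0$, there is a bounded sequence $b_n\in L$ with $b_nl_n^{-1}E\subset J(0)$. Put $s_n=1+1/n$ and $h_n=\tau_{s_n}b_nl_n^{-1}$.

Let $\zeta_n=\xi$ for even $n$ and $\zeta_n=\xi'$ for odd $n$. Let $f_n$ be a linear form defining the line of $\zeta_n$, and let $u_n(t)=I+te_1\otimes f_n\in U$. As $|t|\to\infty$, the maps $u_n(t)$ converge to the constant $\zeta_n$, uniformly on compact sets transverse to $\zeta_n$. We set
$$\ga_n=u_n(t_n)h_n^{-1},$$
with $t_n$ to be chosen. For any choice, $\ga_n^{-1}E=h_nE\subset J(s_n)$. As $t_n\to\infty$, the map $\ga_n$ converges to $\zeta_n$ uniformly on compact sets transverse to $J(s_n)$, and $\ga_n^{-1}$ converges to $h_n\zeta_n$ uniformly on compact sets transverse to $E$.

\subsection*{Ping-pong}
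Fix $\eta_0\in J(-1)$. Choose compact neighborhoods $W_0$ of $E$ and $B_n^-$ of $J(s_n)$ in $\F$, and put
$$Z=\{\eta_0\}\cup J(1)\cup\bigcup_nB_n^-,\qquad Z_n=W_0\cup(Z-B_n^-).$$
Since $0$ and each $s_n$ are isolated in the compact set $\{-1,0,1,s_1,s_2,\ldots\}$, we can take these neighborhoods so small that:
\begin{itemize}
\item the sets $\{\eta_0\}$, $J(1)$, $W_0$, $B_1^-,B_2^-,\ldots$ are pairwise disjoint, and $Z$ and all $Z_n$ are compact;
\item $Z$ is transverse to $E$, and $Z_n$ is transverse to $J(s_n)$;
\item $\F_0\not\subset W_0$.
\end{itemize}
We inductively choose numbers $t_n$, compact sets $B_n^+\subset W_{n-1}$ transverse to $E$, and compact neighborhoods $W_n\subset W_{n-1}-B_n^+$ of $E$, such that
\begin{equation}\label{pp}
\ga_nZ_n\subset\inte B_n^+,\qquad\ga_n^{-1}\Big(Z\cup W_n\cup\bigcup_{m<n}B_m^+\Big)\subset\inte B_n^- .
\end{equation}
To do so, take $t_n$ so large that $\ga_nZ_n$ lies in $\inte W_{n-1}$ and within $1/n$ of $\zeta_n$, and that $\ga_n^{-1}$ maps $Z\cup\bigcup_{m<n}B_m^+$ into $\inte B_n^-$. The set $\ga_nZ_n$ is transverse to $E$, because $\ga_n^{-1}E\subset J(s_n)$. Let $B_n^+$ be a small compact neighborhood of it. Then any sufficiently small $W_n$ will do.

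The conditions \eqref{pp} are open in $\ga_n$, and the pairs which generate a Zariski dense subgroup are dense in $G\times G$ (see \cite{BGGT}). So after perturbing $\ga_1$ and $\ga_2$, the group $\Ga=\langle\ga_1,\ga_2,\ldots\rangle$ is Zariski dense and \eqref{pp} still holds. By \eqref{pp}, a reduced word whose first letter is $\ga_n^{\pm1}$ maps $\eta_0$ into $B_n^\pm$. As $\eta_0$ is isolated in $Z\cup W_0$, the group $\Ga$ is discrete. Moreover, $\La\subset\overline{\Ga\eta_0}\subset Z\cup W_0$.

A point $\eta\in\La$ lies in $Z_n$ for all large $n$, so $\ga_n\eta$ accumulates at both $\xi$ and $\xi'$. On the other hand, $Z$ is disjoint from $\F_0$, being transverse to $E$. Hence
\begin{equation}\label{fiber}
E\subset\La\qquad\text{and}\qquad\F_0\not\subset\La .
\end{equation}

\begin{proof}[Proof of Theorem \ref{counter}]
Take $g=e$, and let $\E_0$ be the $P^\circ$-minimal set containing $[e]$. For $n\ge3$, the point $\ga_no=u_n(t_n)l_nb_n^{-1}\tau_{-s_n}o$ lies within a fixed distance $R_0$ of $Ul_no$. For each $l\in L$, there are infinitely many $n$ with $d(l_no,lo)\le1$. This gives (2) with $R=R_0+1$, and Theorem \ref{exist} then gives (1).

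For (3), write $\xi'=lP$ with $l\in L$. As $U$ fixes $\xi'\in\La$, we have $[e]Ul\subset\E$. If $[e]U$ were dense in $\E_0$, it would follow that $[e]Nl\subset\E$, that is, $N\xi'\subset\La$. But $N\xi'=\F_0-\{\xi\}$, which contradicts \eqref{fiber}.
\end{proof}

\end{document}
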